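\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalize]{cleveref}

\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Failure of norm convergence for semigroups generated by nonlinear Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Baillon's phenomenon, a convex gradient flow which converges weakly but not in norm, occurs for diffusion equations. In every dimension \(d\geq3\) we construct a scalar degenerate parabolic equation with smooth coefficients whose solutions behave in this way for an open and dense set of initial values. We also characterise the standard measure spaces on which the trajectories of all nonlinear Dirichlet forms with a minimiser converge in norm.
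\end{abstract}

\section{Introduction}

In \cite{Bru75} Bruck proved the following theorem. If \(\E\) is a convex, lower semicontinuous functional on a Hilbert space which attains its minimum, then every solution of
\begin{align}\label{eq:flow}
u'(t)+\partial\E(u(t))\ni0
\end{align}
converges weakly to a minimiser as \(t\to\infty\), and the convergence is strong if \(\E\) is even. It is also strong if the orbit is relatively compact; see \cite{PS10} for further sufficient conditions. Baillon \cite{Ba78} showed by an example in \(\ell^2\) that strong convergence fails in general. Later, counterexamples were found for the proximal point algorithm \cite{Gu91}, for alternating projections \cite{Hu04,BMR04} and, very recently, for the Ces\`aro means of such iterations \cite{BT26a,BT26b}. These are abstract Hilbert space constructions. A scalar diffusion equation has much more structure: its energy is a nonlinear Dirichlet form, so that the flow preserves order and is contractive in every \(L^p\). For order preserving maps which are nonexpansive in \(L^1\) and \(L^\infty\), Krengel and Lin \cite{KL87} showed that ergodic averages converge weakly and need not converge strongly, but no convex energy is involved in their example. Krengel, Lin and Wittmann \cite{KLW90} proved weak convergence of the iterates of the averaged map. Non-convergent nonlocal equations are known when the interaction depends on time \cite{HO16} or the energy is not convex \cite{PP23}.

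These results leave open whether Baillon's phenomenon can occur for a scalar parabolic equation, or for any Dirichlet form at all, and we know of no earlier answer. Our purpose is to settle both questions. The main result, \cref{thm:main}, provides in every bounded open set \(\Omega\subseteq\R^d\), \(d\geq3\), a positive semidefinite matrix field \(a\) and a vector field \(b\), both smooth and compactly supported, such that for an open and dense set of initial values in \(L^2(\Omega)\) the solution of
\begin{align}\label{eq:pde}
\partial_tu=\divg\big(a\nabla u+(b\cdot\nabla u)_+\,b\big)
\end{align}
converges weakly, but does not converge in measure along any sequence of times. \Cref{thm:measure} states that, on a standard measure space, norm convergence holds for all Dirichlet forms with a minimiser if and only if the measure is purely atomic and its small atoms have finite total mass. In particular, no counterexample on \(\ell^2\) is a Dirichlet form. The case of dimension two in \eqref{eq:pde} is not decided here.

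Two ideas in the proof are borrowed. Summing elementary functionals with rapidly decreasing weights, so that they act one after the other, goes back to Baillon \cite{Ba78}. Exchanging the temperatures of two bodies almost completely, by cutting them into small pieces which are brought into contact in turn, is the counter-current principle of thermodynamics, see \cite{MP17}. Komisarski \cite{Ko17} used this effect for products of conditional expectations, and opposite streams also drive the example in \cite{HO16}. The difficulty in an autonomous gradient flow is that a contact, once made, is never broken. We therefore use contacts which conduct in one direction only, and arrange them so that the old ones never obstruct the new ones.

After some preliminaries we prove a criterion which excludes norm convergence without following the trajectory. It asks only for a sequence of test vectors adapted to a chain of convex cones. We then obtain such vectors from counter-current exchange on the unit interval, and use them in the two subsequent sections to prove \cref{thm:main,thm:measure}. Among the applications in the last section is the fact that the theorem of \cite{KLW90} cannot be improved to norm convergence.

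\section{Preliminaries}

Let \(H\) be a real Hilbert space and let \(\E:H\to[0,\infty]\) be convex and lower semicontinuous, with dense effective domain. For every \(u_0\in H\) there is a unique continuous \(u:[0,\infty)\to H\) with \(u(0)=u_0\) which is locally Lipschitz on \((0,\infty)\) and satisfies \eqref{eq:flow} almost everywhere, and \(\E(u(t))\) is nonincreasing \cite[Chapitre III]{Br73}. We call \(u\) a \underline{trajectory} of \(\E\). The next notion covers the flow and its time discretisations at once.

\begin{defn}
A sequence \((u_k)_{k\geq0}\) in \(H\) is a \underline{descent sequence} for \(\E\) if
\begin{align}\label{eq:descent}
\|u_{k+1}-v\|^2+2\E(u_{k+1})\leq\|u_k-v\|^2+2\E(v)\qquad(k\geq0,\ v\in H).
\end{align}
\end{defn}

\begin{lem}\label{lem:descent}
The following are descent sequences: \(u_k=u(k)\) for a trajectory \(u\); the resolvent iterates \(u_{k+1}=(I+\partial\E)^{-1}u_k\); and the gradient iterates \(u_{k+1}=u_k-\nabla\E(u_k)\), if \(\E\) has a \(1\)-Lipschitz gradient. If \(\E(0)=0\), then every descent sequence satisfies
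\begin{align}\label{eq:basic}
\|u_k\|\leq\|u_0\|\quad\text{and}\quad 2k\,\E(u_k)\leq\|u_0\|^2\qquad(k\geq1).
\end{align}
\end{lem}

\begin{proof}
For a trajectory, integrate \(\frac12\frac{\mathrm d}{\mathrm dt}\|u-v\|^2\leq\E(v)-\E(u(k+1))\) over \((k,k+1)\). For the resolvent, use \(\E(v)-\E(u_{k+1})\geq\langle u_k-u_{k+1},v-u_{k+1}\rangle\). For the gradient step, with \(g=\nabla\E(u_k)\), use
\[
\E(u_{k+1})\leq\E(u_k)-\tfrac12\|g\|^2\leq\E(v)+\langle g,u_k-v\rangle-\tfrac12\|g\|^2 .
\]
The choice \(v=u_k\) in \eqref{eq:descent} shows that \(\E(u_k)\) is nonincreasing. Summing \eqref{eq:descent} with \(v=0\) then gives \eqref{eq:basic}.
\end{proof}

\begin{defn}
Let \(H=L^2(X,m)\). We call \(\E\) a \underline{Dirichlet form} if
\begin{align}\label{eq:BP}
\E\big(u-h(u-v)\big)+\E\big(v+h(u-v)\big)\leq\E(u)+\E(v)
\end{align}
for all \(u,v\in H\) and all nondecreasing, \(1\)-Lipschitz \(h:\R\to\R\) with \(h(0)=0\).
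\end{defn}

This condition is due to B\'enilan and Picard \cite{BP79}. It is equivalent to the definition of Cipriani and Grillo \cite{CG03}, that is, to the semigroup being order preserving and \(L^\infty\)-contractive; see \cite[Theorem 2.39]{Cl21} and \cite[Theorem 1]{Pu25}.

\begin{lem}\label{lem:lyap}
Let \(u\) be a trajectory of a Dirichlet form which has a minimiser. Let \(w\) be the weak limit of \(u\) and put \(z=u-w\).
\begin{enumerate}
\item[(a)] If \(h\) is as in \eqref{eq:BP} and \(G(r)=\int_0^rh\), then \(\int_XG(z(t))\dd m\) is nonincreasing in \(t\).
\item[(b)] If \(m(X)<\infty\) and \(u(t_i)\) converges in measure for some \(t_i\to\infty\), then \(z(t)\to0\) in \(L^2(X,m)\).
\end{enumerate}
\end{lem}

\begin{proof}
By Bruck's theorem \(w\) is a minimiser. Hence, for almost every \(t\),
\[
\frac{\mathrm d}{\mathrm dt}\int_XG(z)\dd m=\langle u',h(z)\rangle\leq\E(u-h(z))-\E(u)\leq\E(w)-\E(w+h(z))\leq0 ,
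\]
which is (a). For \(G(r)=\frac12(|r|-c)_+^2\) this shows that the functions \(z(t)^2\) are uniformly integrable. In the situation of (b), the sequence \(z(t_i)\) therefore converges in \(L^2\), necessarily to its weak limit \(0\). Since \(\|z(t)\|\) is nonincreasing, (b) follows.
\end{proof}

\section{A criterion for the failure of norm convergence}

Let \(V\) be a dense subspace of \(H\). The \underline{relaxation} of a convex functional \(\Phi:V\to[0,\infty]\) is
\[
\overline\Phi(w)=\inf\big\{\liminf_{i\to\infty}\Phi(v_i)\;\big|\;v_i\in V,\ v_i\to w\big\}\qquad(w\in H).
\]
It is convex and lower semicontinuous, hence weakly lower semicontinuous. In this section we fix convex functionals \(\Phi_n:V\to[0,\infty)\), \(n\geq1\), with \(\Phi_n(0)=0\), and we set
\[
F_n=\overline{\Phi_1+\dots+\Phi_n},\qquad K_n=\{w\in H\mid F_n(w)=0\}.
\]
We assume that the closed convex sets \(K_n\) are cones. Their polars are \(K_n^\circ=\{g\in H\mid\langle g,w\rangle\leq0\text{ for all }w\in K_n\}\).

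\begin{defn}
We call \((z_n)_{n\geq1}\) an \underline{escaping sequence} if
\begin{enumerate}
\item[(E1)] \(z_n\in K_n\) for every \(n\),
\item[(E2)] \(\sum_n\dist(z_n-z_{n+1},K_n^\circ)<\infty\),
\item[(E3)] some subsequence converges weakly to \(0\) and is bounded away from \(0\) in norm.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:criterion}
Assume that an escaping sequence exists, and let numbers \(\eta_n>0\) be given. Then there are weights \(\varepsilon_n\in(0,\eta_n]\) and an open and dense set \(\mathcal O\subseteq H\) with the following property. If \((u_k)\) is a descent sequence for \(\E=\overline{\sum_n\varepsilon_n\Phi_n}\) with \(u_0\in\mathcal O\), then neither \((u_k)\) nor the sequence of its Ces\`aro means converges in norm.
\end{thm}

\begin{proof}
Choose \(g_n\in K_n^\circ\) such that \(\delta_n=\|z_n-z_{n+1}-g_n\|\) is summable. We put \(t_0=0\) and define weights \(\varepsilon_n\), integers \(t_n\) and vectors \(v_n\in V\) by induction.

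First choose \(\varepsilon_n\in(0,\eta_n]\) with \(t_j\varepsilon_n\Phi_n(v_j)\leq2^{-n}\) for \(1\leq j<n\), and let \(e_n=\min_{j\leq n}\varepsilon_j\). Next choose \(t_n>nt_{n-1}\) so large that
\begin{align}\label{eq:tn}
\|w\|\leq n\ \text{ and }\ 2t_ne_nF_n(w)\leq n^2\quad\Longrightarrow\quad\langle w,g_n\rangle\leq2^{-n}.
\end{align}
If this were impossible, there would be a bounded sequence \((w_i)\) with \(F_n(w_i)\to0\) and \(\langle w_i,g_n\rangle>2^{-n}\). A weak cluster point would lie in \(K_n\) and contradict \(g_n\in K_n^\circ\). Finally, since \(2^nz_n\in K_n\), we can choose \(v_n\in V\) with \(\|v_n-2^nz_n\|\leq1\) and \(t_n\sum_{j\leq n}\varepsilon_j\Phi_j(v_n)\leq\frac12\). The resulting functional satisfies
\[
\E(0)=0,\qquad\E\geq e_nF_n,\qquad t_n\E(v_n)\leq1\qquad(n\geq1).
\]

Let \((u_k)\) be a descent sequence with \(\|u_0\|\leq R\), and let \(0\leq k\leq l\leq t_n\). Summing \eqref{eq:descent} with \(v=v_n\) gives \(\|u_l-v_n\|^2\leq\|u_k-v_n\|^2+2\), and therefore \(2\langle u_k-u_l,v_n\rangle\leq R^2+2\). Replacing \(v_n\) by \(2^nz_n\) changes the inner product by at most \(2R\). Thus
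\begin{align}\label{eq:keep}
\langle u_l,z_n\rangle\geq\langle u_k,z_n\rangle-2^{-n}(R+1)^2\qquad(0\leq k\leq l\leq t_n).
\end{align}
If \(n\geq R\), then \eqref{eq:basic} shows that \eqref{eq:tn} applies to \(w=u_{t_n}\). Hence
\begin{align}\label{eq:switch}
\langle u_{t_n},z_{n+1}\rangle\geq\langle u_{t_n},z_n\rangle-2^{-n}-R\delta_n .
\end{align}
Using \eqref{eq:keep} and \eqref{eq:switch} alternately, we obtain for \(n\geq p\geq R\) and \(t_{n-1}\leq k\leq t_n\)
\begin{align}\label{eq:lower}
\langle u_k,z_n\rangle\geq\langle u_0,z_p\rangle-\rho_p(R),\qquad
\rho_p(R)=\sum_{j\geq p}\Big(2^{-j}\big((R+1)^2+1\big)+R\delta_j\Big).
\end{align}

Let \(\mathcal O\) be the union of the open sets \(\{f\mid\|f\|<R,\ \langle f,z_p\rangle>\rho_p(R)\}\) over all integers \(p\geq R\geq1\). Let \(\mathcal N\) be the index set of the subsequence in (E3); this subsequence is bounded. Given \(f\in H\) and \(\delta>0\), the vectors \(f+\delta z_p\), \(p\in\mathcal N\), have norm less than some integer \(R\). As \(p\to\infty\) in \(\mathcal N\),
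\[
\liminf\,\langle f+\delta z_p,z_p\rangle>0\qquad\text{and}\qquad\rho_p(R)\to0 .
\]
So \(f+\delta z_p\in\mathcal O\) for large \(p\in\mathcal N\), and \(\mathcal O\) is dense.

If \(u_0\in\mathcal O\), then by \eqref{eq:lower} there is \(c>0\) with \(\langle u_k,z_n\rangle\geq c\) for all large \(n\) and \(t_{n-1}\leq k\leq t_n\). Since \(t_{n-1}/t_n\to0\), the mean of \(u_1,\dots,u_{t_n}\) has inner product at least \(c/2\) with \(z_n\) for large \(n\in\mathcal N\). As \(z_n\) converges weakly to \(0\) along \(\mathcal N\), the means do not converge in norm, and hence neither does \((u_k)\).
\end{proof}

\section{Counter-current exchange}

Imagine two bodies, each cut into \(N\) equal pieces. The \(i\)-th piece of the first body meets the \(j\)-th piece of the second, with the pairs \((i,j)\) taken in lexicographic order. The vectors in the next lemma record the probability that a unit of heat, located in a given piece, ends up in the second body.

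\begin{lem}\label{lem:exchange}
Let \(N\geq1\) and let \((i_l,j_l)\), \(1\leq l\leq N^2\), be the lexicographic enumeration of \(\{1,\dots,N\}^2\). There are vectors \(\alpha^l,\beta^l\in[0,1]^N\), \(0\leq l\leq N^2\), with the following properties.
\begin{enumerate}
\item[(a)] \(\alpha^{N^2}=(0,\dots,0)\) and \(\beta^{N^2}=(1,\dots,1)\).
\item[(b)] \((\alpha^l,\beta^l)\) arises from \((\alpha^{l-1},\beta^{l-1})\) by subtracting a number \(c^l\in[0,1]\) from the entry \(\alpha_{i_l}\) and adding it to the entry \(\beta_{j_l}\).
\item[(c)] \(\alpha^{l-1}_{i_p}\leq\beta^{l-1}_{j_p}\) whenever \(1\leq p\leq l\).
\item[(d)] \(\sum_i(1-\alpha_i^0)=\sum_j\beta_j^0\leq2\sqrt N\).
\end{enumerate}
\end{lem}

\begin{proof}
Let \(q(i,j)\) be the probability that a fair coin shows \(N+1-i\) heads before it shows \(N+1-j\) tails. Then \(q\) is nondecreasing in \(i\) and nonincreasing in \(j\), and for \(1\leq i,j\leq N\)
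\[
q(N+1,j)=1,\qquad q(i,N+1)=0,\qquad 2q(i,j)=q(i+1,j)+q(i,j+1).
\]
Define \(\alpha^{N^2},\beta^{N^2}\) by (a), and for \((i,j)=(i_l,j_l)\) put
\begin{align*}
\alpha^{l-1}&=\big(0,\dots,0,\,q(i,j),\,q(i+1,1),\dots,q(N,1)\big),\\
\beta^{l-1}&=\big(q(i+1,1),\dots,q(i+1,j-1),\,q(i,j),\dots,q(i,N)\big).
\end{align*}
In passing from \(l-1\) to \(l\), the entry \(\alpha_i\) changes from \(q(i,j)\) to \(q(i,j+1)\), the entry \(\beta_j\) changes from \(q(i,j)\) to \(q(i+1,j)\), and nothing else changes. This gives (b). In (c), either \(i_p<i\) and \(\alpha^{l-1}_{i_p}=0\), or \(i_p=i\), \(j_p\leq j\) and \(\beta^{l-1}_{j_p}\geq q(i,j)\). Finally, \(1-\alpha_i^0=q(1,i)=\beta^0_i\) is the probability of at least \(N\) heads in \(2N-i\) tosses. By Hoeffding's inequality it is at most \(e^{-i^2/(4N)}\), and \(\sum_{i\geq1}e^{-i^2/(4N)}\leq\sqrt{\pi N}\).
\end{proof}

We repeat this exchange infinitely often, with \(N=N_k=16^k\). A \underline{step} is a triple \((k,i,j)\) with \(k\geq1\) and \(1\leq i,j\leq N_k\), and \(k\) is its \underline{stage}. We number the steps lexicographically by \(n=1,2,\dots\), write \(n=(k,i,j)\), and denote the first step of stage \(k\) by \(n_k\). If \((i,j)\) is the \(l\)-th pair for \(N=N_k\), we put
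\[
\alpha(n)=\alpha^{l-1},\qquad\beta(n)=\beta^{l-1},\qquad c_n=c^l .
\]

The interval \([0,1)\) is the \underline{cell} of level \(0\). Each cell of level \(k-1\) is divided into \(2N_k\) half-open intervals of equal length, the cells of level \(k\). We label these by the elements of \(\{0,1\}\times\{1,\dots,N_k\}\), in the same order within each cell of level \(k-1\). Thus every \(s\in[0,1)\) has a \underline{digit} \((\sigma_k(s),\nu_k(s))\) of level \(k\). The functions \(\sigma_1,\nu_1,\sigma_2,\nu_2,\dots\) are independent and uniformly distributed. The translation between two cells of the same level preserves all digits of higher level. For \(n=(k,i,j)\) we set
\[
A_n=\{\sigma_k=1,\ \nu_k=i,\ \sigma_{k+1}=0\},\qquad B_n=\{\sigma_k=0,\ \nu_k=j,\ \sigma_{k+1}=1\}.
\]

\begin{defn}
A \underline{link} of the step \(n=(k,i,j)\) is a pair \(\lambda=(I,I+\theta)\) of cells of level \(k+1\) such that \(I\subseteq A_n\), \(I+\theta\subseteq B_n\), and \(\nu_{k+1}\) has the same value on both cells. We say that \(\lambda\) \underline{joins} \(s\in I\) to \(s+\theta\).
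\end{defn}

Each step has finitely many links. A point of \(A_n\) is joined to a point of \(B_n\) by a link of step \(n\) whenever the two points share \(\nu_{k+1}\) and all digits of level at least \(k+2\); the digits of level less than \(k\) are arbitrary. Let \(\tau_n:A_n\to B_n\) be the measure preserving bijection which changes only \(\sigma_k\), \(\nu_k\) and \(\sigma_{k+1}\). Then every \(s\in A_n\) is joined to \(\tau_ns\) by a link of step \(n\). We define \(f_n=c_n(\ind_{A_n}-\ind_{B_n})\) and
\[
\zeta_n=-\frac12+\begin{cases}
\alpha(n)_{\nu_k}&\text{where }\sigma_k=1,\ \sigma_{k+1}=0,\\
\beta(n)_{\nu_k}&\text{where }\sigma_k=0,\ \sigma_{k+1}=1,\\
\sigma_k&\text{where }\sigma_k=\sigma_{k+1}.
\end{cases}
\]

\begin{lem}\label{lem:zeta}
The functions \(\zeta_n\in L^2(0,1)\) have the following properties.
\begin{enumerate}
\item[(a)] If \(s\) is joined to \(s'\) by a link of one of the steps \(1,\dots,n\), then \(\zeta_n(s)\leq\zeta_n(s')\).
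\item[(b)] \(\sum_n\|\zeta_n-\zeta_{n+1}-f_n\|<\infty\).
\item[(c)] \(\zeta_{n_k}\to0\) weakly and \(\|\zeta_{n_k}\|\to\frac12\) as \(k\to\infty\).
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let \(k\) be the stage of \(n\). For links of stage \(k\) the claim is \cref{lem:exchange}(c). A link of stage \(k-1\) has \(\sigma_k(s)=0\), \(\sigma_k(s')=1\) and \(\sigma_{k+1}(s)=\sigma_{k+1}(s')\). If this common value is \(0\), then \(\zeta_n(s)=-\frac12\), and if it is \(1\), then \(\zeta_n(s')=\frac12\). Both cases give the claim, because \(|\zeta_n|\leq\frac12\). Links of earlier stages change only digits of level less than \(k\), on which \(\zeta_n\) does not depend.

(b), (c) By \cref{lem:exchange}(d),
\begin{align}\label{eq:rad}
\|\zeta_{n_k}-(\sigma_k-\tfrac12)\|^2\leq\frac{4\sqrt{N_k}}{4N_k}=4^{-k}.
\end{align}
The functions \(\sigma_k-\frac12\) are orthogonal and have norm \(\frac12\), so (c) follows. By \cref{lem:exchange}(a),(b), we have \(\zeta_n-f_n=\zeta_{n+1}\) unless \(n\) is the last step of a stage \(k\), in which case \(\zeta_n-f_n=\sigma_{k+1}-\frac12\). Now (b) follows from \eqref{eq:rad}.
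\end{proof}

\section{A degenerate parabolic equation}

Let \(\Omega\subseteq\R^d\) be nonempty, open and bounded, \(H=L^2(\Omega)\) and \(V=C_c^\infty(\Omega)\). We first identify the energies with which we work.

\begin{lem}\label{lem:relax}
Let \(Z_1,\dots,Z_p\in C_c^\infty(\Omega;\R^d)\) and \(\Phi(v)=\frac12\sum_i\int_\Omega(Z_i\cdot\nabla v)_+^2\dd x\) for \(v\in V\). Then \(\overline\Phi\) is a Dirichlet form. It is finite at \(w\) if and only if each distribution \(Z_i\cdot\nabla w\) is a Radon measure whose positive part has a density \((Z_i\cdot\nabla w)_+\in L^2(\Omega)\), and then
\begin{align}\label{eq:relax}
\overline\Phi(w)=\frac12\sum_i\|(Z_i\cdot\nabla w)_+\|^2 .
\end{align}
Every trajectory of \(\overline\Phi\) solves \(\partial_tu=\divg\sum_i(Z_i\cdot\nabla u)_+Z_i\) in the sense of distributions.
\end{lem}

\begin{proof}
For \(u,v\in V\) and smooth \(h\), the gradients of the two functions on the left of \eqref{eq:BP} are \((1-h')\nabla u+h'\nabla v\) and \(h'\nabla u+(1-h')\nabla v\), where \(h'=h'(u-v)\in[0,1]\). So \eqref{eq:BP} holds by convexity of the integrand. It extends to \(\overline\Phi\) and general \(h\) by approximation and lower semicontinuity.

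Let \(v_l\to w\) with \(\Phi(v_l)\to\overline\Phi(w)<\infty\). Along a subsequence, \((Z_i\cdot\nabla v_l)_+\) converges weakly to some \(\xi_i\in L^2(\Omega)\), and \(\xi_i-Z_i\cdot\nabla w\) is a positive distribution. Hence \(Z_i\cdot\nabla w\) is a measure with positive part at most \(\xi_i\), and ``\(\geq\)'' holds in \eqref{eq:relax}. For the converse we may assume that \(w\) has compact support, since \(\overline\Phi\) is lower semicontinuous and the right-hand side only involves \(w\) near the supports of the \(Z_i\). Let \(\varrho_\delta\) be a standard mollifier. By Friedrichs' lemma \cite{Fr44},
\[
Z_i\cdot\nabla(\varrho_\delta*w)-\varrho_\delta*(Z_i\cdot\nabla w)\to0\quad\text{in }L^2(\Omega)\text{ as }\delta\to0 .
\]
Together with \(\varrho_\delta*(Z_i\cdot\nabla w)\leq\varrho_\delta*(Z_i\cdot\nabla w)_+\), this gives ``\(\leq\)''.

The equation is obtained by differentiating \eqref{eq:relax} at \(w=u(t)\) in a direction \(\varphi\in V\). Adding a multiple of \(\varphi\) does not affect the singular parts of the measures.
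\end{proof}

In the next theorem we apply this to the fields \(\pm Z_1,\dots,\pm Z_{d-1}\) and \(b\). Accordingly, \(a\nabla u\) in \eqref{eq:pde} means \(\sum_i(Z_i\cdot\nabla u)Z_i\).

\begin{thm}\label{thm:main}
Let \(d\geq3\). There are \(Z_1,\dots,Z_{d-1},b\in C_c^\infty(\Omega;\R^d)\) and an open and dense set \(\mathcal O\subseteq L^2(\Omega)\) with the following property. Let \(a=\sum_iZ_i\otimes Z_i\), and let \(\E\) be the Dirichlet form obtained by relaxing
\begin{align}\label{eq:energy}
v\mapsto\frac12\int_\Omega\big(a\nabla v\cdot\nabla v+(b\cdot\nabla v)_+^2\big)\dd x .
\end{align}
For every \(u_0\in\mathcal O\), the trajectory \(u\) of \(\E\) with \(u(0)=u_0\) solves \eqref{eq:pde} and converges weakly in \(L^2(\Omega)\), but there is no sequence \(t_i\to\infty\) along which it converges in measure. Moreover, no descent sequence for \(\E\) which starts in \(\mathcal O\) converges in norm, nor do its Ces\`aro means.
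\end{thm}

Since \(\mathcal O\) is open and dense, it contains initial values from \(C_c^\infty(\Omega)\). We prepare the proof by constructing the coefficients and proving two lemmas.

Let \(M=\R/\mathbb Z\times(-1,2)^{d-2}\times(-1,2)\), with points \((r,y,s)\). The map
\[
(r,y,s)\mapsto\big(\sqrt{2+y_1}\cos2\pi r,\ \sqrt{2+y_1}\sin2\pi r,\ y_2,\dots,y_{d-2},\ s\big)
\]
is a diffeomorphism onto a bounded open subset of \(\R^d\) with constant Jacobian. After a dilation and a translation we may therefore regard \(M\) as a subset of \(\Omega\), on which \(\mathrm dx=\kappa\dd r\dd y\dd s\) for a constant \(\kappa>0\). Put
\[
Y=(0,1)^{d-2},\qquad D=(0,\tfrac12)\times Y\times(0,1),
\]
and choose a smooth function \(\chi\geq0\) with \(\{\chi>0\}=D\). In \(D\), heat will be conducted in the directions \(r\) and \(y\) only. Each link becomes a tube which leaves \(D\) at \(r=\frac12\) and returns to it at \(r=1\), with the coordinate \(s\) shifted.

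For the links \(\lambda\) of all steps, choose pairwise disjoint, nonempty open boxes \(Y_\lambda\subseteq Y\) such that
\begin{align}\label{eq:thin}
\sum_{\lambda\text{ of stage }k}|Y_\lambda|\leq N_{k+1}^{-5}\qquad(k\geq1).
\end{align}
Fix a smooth function \(\gamma:\R\to[0,1]\) which is \(0\) on \((-\infty,\frac12]\) and \(1\) on \([1,\infty)\). For \(\lambda=(I,I+\theta)\) define
\[
Q_\lambda=(\tfrac14,\tfrac54)\times Y_\lambda\times\operatorname{int}I,\qquad
\Psi_\lambda(r,y,s)=\big(r\bmod1,\ y,\ s+\theta\gamma(r)\big).
\]
The map \(\Psi_\lambda\) is a local diffeomorphism of \(\R^d\) into \(\R/\mathbb Z\times\R^{d-1}\) with Jacobian \(1\). It is injective on \(Q_\lambda\), and it maps \(\overline{Q_\lambda}\) into the compact set \(\R/\mathbb Z\times[0,1]^{d-1}\subseteq M\). Choose a smooth \(\chi_\lambda\geq0\) on \(\R^d\) with \(\{\chi_\lambda>0\}=Q_\lambda\), and let \(b_\lambda\in C_c^\infty(\Omega;\R^d)\) be the push-forward of \(-\chi_\lambda\partial_r\) under \(\Psi_\lambda\). The sets \(\{b_\lambda\neq0\}=\Psi_\lambda(Q_\lambda)\) are pairwise disjoint, and the part of \(\Psi_\lambda(Q_\lambda)\) outside \(D\) is
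\[
W_\lambda=\Psi_\lambda\big([\tfrac12,1]\times Y_\lambda\times\operatorname{int}I\big).
\]
For \(v\in V\) we set
\[
\Phi_n(v)=\frac12\sum_{\lambda\text{ of step }n}\int_\Omega(b_\lambda\cdot\nabla v)_+^2\dd x ,
\]
and for \(n=1\) we add the term \(\frac12\int_\Omega\chi^2(|\partial_rv|^2+|\nabla_yv|^2)\dd x\). Let \(K_n\) be the corresponding cones from Section 3.

\begin{lem}\label{lem:cones}
A function \(w\in L^2(\Omega)\) belongs to \(K_n\) if and only if
\begin{enumerate}
\item[(a)] there is \(\omega\in L^2(0,1)\) with \(w(r,y,s)=\omega(s)\) almost everywhere on \(D\), and
\item[(b)] for every link \(\lambda=(I,I+\theta)\) of the steps \(1,\dots,n\) and almost every \((y,s)\in Y_\lambda\times I\), the function \(r\mapsto w(\Psi_\lambda(r,y,s))\) is essentially nondecreasing on \((\frac14,\frac54)\).
\end{enumerate}
In this case, for each such link and almost every \((r,y,s)\in Q_\lambda\),
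\begin{align}\label{eq:between}
\omega(s)\leq w(\Psi_\lambda(r,y,s))\leq\omega(s+\theta).
\end{align}
\end{lem}

\begin{proof}
By \cref{lem:relax}, \(w\in K_n\) means that \(\chi\partial_rw=0\), \(\chi\nabla_yw=0\) and \(b_\lambda\cdot\nabla w\leq0\) as distributions, for the links in question. Restricting these relations to \(D\) and to \(\Psi_\lambda(Q_\lambda)\) gives (a) and (b). By (a), \(w\circ\Psi_\lambda\) equals \(\omega(s)\) for \(r<\frac12\) and \(\omega(s+\theta)\) for \(r>1\), so \eqref{eq:between} follows from (b).

Conversely, assume (a) and (b), and let \(0\leq\varphi\in V\). Then
\[
-\int_\Omega w\divg(\varphi b_\lambda)\dd x=\kappa\int_{Q_\lambda}(w\circ\Psi_\lambda)\,\partial_r\big(\chi_\lambda\cdot(\varphi\circ\Psi_\lambda)\big)\dd r\dd y\dd s\leq0 .
\]
Here we integrated by parts in \(r\), using that \(\chi_\lambda\) vanishes on \(\partial Q_\lambda\). In the same way (a) gives the two equations, because \(\chi\) vanishes on \(\partial D\).
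\end{proof}

For \(\zeta\in L^2(0,1)\) define \(\iota\zeta\in L^2(\Omega)\) as follows. It equals \(\zeta(s)\) at the points \((r,y,s)\in D\) and at the points \(\Psi_\lambda(r,y,s)\in W_\lambda\), for all links \(\lambda\), and it is \(0\) elsewhere. The map \(\iota\) is linear, and
\begin{align}\label{eq:iota}
\tfrac\kappa2\|\zeta\|^2\leq\|\iota\zeta\|^2\leq\kappa\|\zeta\|^2 .
\end{align}

\begin{lem}\label{lem:escape}
The functions \(z_n=\iota\zeta_n\) form an escaping sequence.
\end{lem}

\begin{proof}
The function \(z_n\circ\Psi_\lambda\) equals \(\zeta_n(s)\) for \(r\leq1\) and \(\zeta_n(s+\theta)\) for \(r>1\). So (E1) follows from \cref{lem:zeta}(a) and \cref{lem:cones}. Property (E3) follows from \cref{lem:zeta}(c) and \eqref{eq:iota}.

To prove (E2), let \(n\) be a step of stage \(k\). Let \(g_n\) be equal to \(\iota f_n\) on \(D\) and on the sets \(W_\lambda\) of stage at most \(k-2\), and equal to \(0\) elsewhere. By \eqref{eq:thin}, \(\|\iota f_n-g_n\|^2\leq2\kappa N_k^{-5}\). Stage \(k\) has \(N_k^2\) steps, so \(\sum_n\|\iota f_n-g_n\|<\infty\). In view of \cref{lem:zeta}(b), it remains to show that \(g_n\in K_n^\circ\).

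Let \(w\in K_n\), with \(\omega\) as in \cref{lem:cones}. By \eqref{eq:between}, \(\omega\) does not decrease along the links of step \(n\), up to a null set. The contribution of \(D\) to \(\langle g_n,w\rangle\) is therefore
\[
\frac{\kappa c_n}{2}\int_{A_n}\big(\omega(s)-\omega(\tau_ns)\big)\dd s\leq0 .
\]
Now let \(\lambda=(I,I+\theta)\) have stage at most \(k-2\). Its cells have level at most \(k-1\), so \(\tau_n\) maps \(I\cap A_n\) onto \(I\cap B_n\). The contribution of \(W_\lambda\) is thus
\[
\kappa c_n\int_{1/2}^1\int_{Y_\lambda}\int_{I\cap A_n}\Big(w(\Psi_\lambda(r,y,s))-w(\Psi_\lambda(r,y,\tau_ns))\Big)\dd s\dd y\dd r .
\]
For \(s\in I\cap A_n\), the point \(s+\theta\) differs from \(s\) only in digits of level less than \(k\). Hence it lies in \(A_n\) and is joined to \(\tau_ns\) by a link of step \(n\). Applying \eqref{eq:between} to \(\lambda\) and to this link, we obtain almost everywhere
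\[
w(\Psi_\lambda(r,y,s))\leq\omega(s+\theta)\leq\omega(\tau_ns)\leq w(\Psi_\lambda(r,y,\tau_ns)).
\]
So this contribution is nonpositive as well, and \(\langle g_n,w\rangle\leq0\).
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Let \(b_n\) be the sum of the fields \(b_\lambda\) over the links of step \(n\), and choose \(\eta_n>0\) with \(\sqrt{\eta_n}\,\|b_n\|_{C^n}\leq2^{-n}\). By \cref{lem:escape} we may apply \cref{thm:criterion}, which yields weights \(\varepsilon_n\leq\eta_n\) and a set \(\mathcal O\). The series
\[
b=\sum_n\sqrt{\varepsilon_n}\,b_n
\]
converges with all derivatives, and its terms are supported in a fixed compact subset of \(\Omega\). Let \(Z_1,\dots,Z_{d-1}\) be the fields \(\sqrt{\varepsilon_1}\,\chi\partial_r\) and \(\sqrt{\varepsilon_1}\,\chi\partial_{y_i}\), \(1\leq i\leq d-2\). At every point at most one \(b_\lambda\) is nonzero, so \(\sum_n\varepsilon_n\Phi_n\) is the functional \eqref{eq:energy}. This proves the assertion on descent sequences. In particular, by \cref{lem:descent}, no trajectory starting in \(\mathcal O\) converges in norm. By \cref{lem:relax}, \(\E\) is a Dirichlet form whose trajectories solve \eqref{eq:pde}. They converge weakly because \(0\) is a minimiser, and \cref{lem:lyap}(b) excludes convergence in measure along a sequence.
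\end{proof}

\begin{remark}
Both the one-sided term and the degeneracy are needed. If \(b=0\), then \(\E\) is even and Bruck's theorem gives norm convergence. If \(a\) is positive definite on an open set of full measure, then for \(t\geq1\) the trajectory is bounded in \(H^1_{\mathrm{loc}}\) of that set, and \cref{lem:lyap}(b) gives norm convergence. We do not know whether \cref{thm:main} holds for \(d=2\).
\end{remark}

\section{Norm convergence and the underlying measure}

In this section \(X\) is a standard Borel space with a \(\sigma\)-finite measure \(m\). We call a measure \(J\) on \(X\times X\) \underline{admissible} if both of its marginals are at most \(m/4\), and we then put
\[
\E_J(v)=\frac12\int_{X\times X}\big(v(x)-v(y)\big)_+^2\dd J(x,y)\qquad(v\in L^2(X,m)).
\]
This is the energy of a directed graph. Convexity of \(r\mapsto r_+^2\) shows that it is a Dirichlet form. Its gradient is given by
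\begin{align}\label{eq:grad}
\langle\nabla\E_J(v),\varphi\rangle=\int\big(v(x)-v(y)\big)_+\big(\varphi(x)-\varphi(y)\big)\dd J ,
\end{align}
and it is \(1\)-Lipschitz because \(\int(\varphi(x)-\varphi(y))^2\dd J\leq\|\varphi\|^2\).

\begin{thm}\label{thm:measure}
The following are equivalent:
\begin{enumerate}
\item[(i)] The measure \(m\) is purely atomic, and for some \(\varepsilon>0\) the atoms of mass less than \(\varepsilon\) have finite total mass.
\item[(ii)] Every trajectory of every Dirichlet form on \(L^2(X,m)\) which has a minimiser converges in norm.
\end{enumerate}
If (i) fails, then there are an admissible \(J\) and an open and dense set \(\mathcal O\subseteq L^2(X,m)\) such that no descent sequence for \(\E_J\) which starts in \(\mathcal O\) converges in norm, nor do its Ces\`aro means.
\end{thm}

\begin{proof}[Proof of \cref{thm:measure}, \((i)\Rightarrow(ii)\)]
We may assume that \(X\) is countable and that every point has positive mass. Let \(X_0\) be the set of points of mass less than \(\varepsilon\), and \(X_1=X\setminus X_0\). Let \(z\) be as in \cref{lem:lyap}. For every \(x\), the function \(t\mapsto z(t,x)\) is continuous and tends to \(0\). For \(c>0\), \cref{lem:lyap}(a) gives
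\[
\int_{X_0}z(t)^2\dd m\leq2\int_{X_0}\min(|z(t)|,c)^2\dd m+2\int_X(|z(0)|-c)_+^2\dd m .
\]
Since \(m(X_0)<\infty\), letting first \(t\to\infty\) and then \(c\to\infty\) shows that \(z(t)\to0\) in \(L^2(X_0)\).

Next we show that \(z(t)\to0\) uniformly on \(X_1\). Fix \(c>0\). As \(\|z(t)\|\leq\|z(0)\|\), there is an integer \(L\) such that, for every \(t\), at most \(L\) points of \(X_1\) satisfy \(z(t,x)>c/2\). Choose nonnegative \(\varphi_0,\dots,\varphi_L\in C_c^\infty((c/2,c))\) with disjoint supports, and points \(p_i\) with \(\varphi_i(p_i)=1\). Splitting \(\varphi_i''\) into its positive and negative parts, we write \(\varphi_i\) as a linear combination of two functions \(G\) as in \cref{lem:lyap}(a). Hence \(\int_X\varphi_i(z(t))\dd m\) converges as \(t\to\infty\). The integral over \(X_0\) tends to \(0\), so each of the \(L+1\) integrals \(\int_{X_1}\varphi_i(z(t))\dd m\) converges.

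At any given time one of these integrals vanishes. So one of them tends to \(0\), and is less than \(\varepsilon\) for all \(t\geq t_0\), say. For this index \(i\) we have \(z(t,x)\neq p_i\) for all \(x\in X_1\) and \(t\geq t_0\). Since \(z(\cdot,x)\) is continuous and tends to \(0\), it follows that \(z(t,x)<p_i<c\) for these \(x\) and \(t\). The same argument applies to \(-z\).

Finally, let \(G_c\) be the primitive of \(h(r)=\max(-c,\min(r,c))\) with \(G_c(0)=0\). For large \(t\) we have \(|z(t)|\leq c\) on \(X_1\), and therefore
\[
\frac12\int_{X_1}z(t)^2\dd m=\int_{X_1}G_c(z(t))\dd m\leq\int_XG_c(z(0))\dd m .
\]
The right-hand side tends to \(0\) as \(c\to0\), by dominated convergence.
\end{proof}

\begin{proof}[Proof of \cref{thm:measure}, \((ii)\Rightarrow(i)\) and the last assertion]
Assume that (i) fails. We define measures \(J_n\) on \(X\times X\), with marginals at most \(C_nm\), such that there is an escaping sequence for the functionals
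\[
\Phi_n(v)=\frac12\int(v(x)-v(y))_+^2\dd J_n\qquad\text{on }V=H=L^2(X,m).
\]
Then \cref{thm:criterion} with \(\eta_n=2^{-n-2}/C_n\) yields the admissible measure \(J=\sum_n\varepsilon_nJ_n\) and the set \(\mathcal O\), and (ii) fails by \cref{lem:descent}. Note that \(K_n\) consists of those \(w\) for which \(w(x)\leq w(y)\) holds \((J_1+\dots+J_n)\)-almost everywhere.

\emph{Case 1: \(m\) is not purely atomic.} Then \(X\) contains a measurable set which is isomorphic, up to null sets, to \([0,1)\) with a positive multiple of Lebesgue measure. We identify the two and extend functions by zero. Let \(J_n\) be the sum, over the links \((I,I+\theta)\) of step \(n\), of the images of \(m|_I\) under \(s\mapsto(s,s+\theta)\). Every \(w\in K_n\) satisfies \(w\leq w\circ\tau_n\) almost everywhere on \(A_n\), so \(f_n\in K_n^\circ\). By \cref{lem:zeta}, \((\zeta_n)\) is an escaping sequence.

\emph{Case 2: for every \(\varepsilon>0\) the atoms of mass less than \(\varepsilon\) have infinite total mass.} Choose disjoint finite sets \(S_p\) of atoms, \(p\geq1\), such that \(m(S_p)\geq1\) and each atom in \(S_p\) has mass less than \(1/p\). By splitting the indices \(p\) into infinitely many infinite classes, we obtain infinitely many disjoint sequences of atoms whose masses tend to \(0\) and have infinite sum. From each such sequence the greedy algorithm selects a set of any prescribed positive measure. Hence there are pairwise disjoint sets \(L_{k,i}\), \(k\geq1\), \(1\leq i\leq N_k\), with \(m(L_{k,i})=1/N_k\).

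Put \(L_k=\bigcup_iL_{k,i}\). Grouping the pieces of \(L_{k+1}\) by sixteen, we partition \(L_{k+1}\) into sets \(L'_{k,j}\), \(1\leq j\leq N_k\), of measure \(1/N_k\). For \(n=(k,i,j)\) let
\begin{align*}
J_n&=m|_{L_{k,i}}\otimes m|_{L'_{k,j}},\qquad g_n=c_n\big(\ind_{L_{k,i}}-\ind_{L'_{k,j}}\big),\\
z_n&=\sum_{p=1}^{N_k}\Big(\alpha(n)_p\ind_{L_{k,p}}+\beta(n)_p\ind_{L'_{k,p}}\Big).
\end{align*}
Then \(g_n\in K_n^\circ\), since the two sets have equal measure. We have \(z_n\in K_n\) by \cref{lem:exchange}(c), and because \(z_n\) is nonnegative and vanishes on \(L_1,\dots,L_{k-1}\). Moreover, \(z_n-g_n=z_{n+1}\) except at the last step of stage \(k\), where \(z_n-g_n=\ind_{L_{k+1}}\). By \cref{lem:exchange}(d), \(\|z_{n_k}-\ind_{L_k}\|\leq2^{1-k}\). Since the functions \(\ind_{L_k}\) are orthonormal, \((z_n)\) is an escaping sequence.
\end{proof}

\section{Applications}

We begin with the nonlinear ergodic theory of order preserving maps.

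\begin{exmp}
Let \(T\) be order preserving and nonexpansive on \(L^1\), and assume that it decreases the \(L^\infty\)-norm. Krengel, Lin and Wittmann \cite{KLW90} proved that for \(S=tI+(1-t)T\), \(0<t<1\), and \(f\in L^p\), \(1<p<\infty\), the iterates \(S^kf\) converge weakly in \(L^p\). We show that norm convergence may fail, even on a probability space and for the Ces\`aro means.

Let \(X=[0,1)\), let \(J\) be the measure from Case 1 above, and put \(T=I-2\nabla\E_J\). If \(f=v-u\geq0\) and \(\varphi\geq0\), then \eqref{eq:grad} gives
\[
\langle\nabla\E_J(v)-\nabla\E_J(u),\varphi\rangle\leq\int\big(f(x)\varphi(x)+f(y)\varphi(y)\big)\dd J\leq\tfrac12\langle f,\varphi\rangle .
\]
So \(T\) is order preserving. It also preserves integrals, commutes with the addition of constants, and fixes \(0\). By \cite{CT80} it is nonexpansive for the norms of \(L^1\) and \(L^\infty\), and it extends to \(L^1\). The map \(S=\frac12(I+T)\) is the gradient step for \(\E_J\). By \cref{lem:descent} and \cref{thm:measure}, neither \((S^kf)\) nor its Ces\`aro means converge in \(L^2\) if \(f\in\mathcal O\). For bounded \(f\in\mathcal O\) these sequences are uniformly bounded, so they do not even converge in measure.
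\end{exmp}

The failure of norm convergence is not caused by a large set of equilibria.

\begin{exmp}
For the same \(J\), every minimiser \(w\) of \(\E_J\) is constant. Indeed, let \(I,I'\) be cells of the same level \(p\), and let \(k>p\). Translate \(I\) to \(I'\) and change \((\sigma_k,\sigma_{k+1})\) from \((1,0)\) to \((0,1)\). This moves points along links of stage \(k\), so
\[
\int_{I\cap\{\sigma_k=1,\,\sigma_{k+1}=0\}}w\dd s\leq\int_{I'\cap\{\sigma_k=0,\,\sigma_{k+1}=1\}}w\dd s .
\]
Letting \(k\to\infty\) gives \(\int_Iw\leq\int_{I'}w\). As \(I\) and \(I'\) were arbitrary, \(w\) is constant. The flow of \(\E_J\) preserves the mean. Hence every solution of the globally Lipschitz equation \(u'=-\nabla\E_J(u)\) converges weakly to its mean, while for an open and dense set of initial values it stays at a positive distance from it.
\end{exmp}

Finally, the particular nonlinearity in \eqref{eq:pde} is not important, since \cref{thm:criterion} depends on the functionals only through the cones \(K_n\).

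\begin{exmp}
Let \(\psi:\R\to[0,\infty)\) be convex, with at most quadratic growth, and assume that it vanishes exactly on \((-\infty,0]\). In the functionals \(\Phi_n\) of Section 5, replace each integrand \(\frac12(Z\cdot\nabla v)_+^2\) by \(\psi(Z\cdot\nabla v)\), where \(Z\) runs through \(\pm\chi\partial_r\), \(\pm\chi\partial_{y_i}\) and the fields \(b_\lambda\).

The cones \(K_n\) do not change. Indeed, if \((Z\cdot\nabla v_l)_+\to0\) in \(L^2\), then \(\int_\Omega\psi(Z\cdot\nabla v_l)\dd x\to0\), because \(\psi(r)\leq C(r_++r_+^2)\). Conversely, if these integrals tend to \(0\) and \(v_l\to w\), then \((Z\cdot\nabla v_l)_+\to0\) in \(L^1\) by Jensen's inequality, and so \(Z\cdot\nabla w\leq0\).

Thus \cref{lem:escape} and \cref{thm:criterion} yield an energy \(\int_\Omega F(x,\nabla v)\dd x\) whose trajectories converge weakly but not in norm for an open and dense set of initial values. If \(\psi\) is smooth and the \(\eta_n\) are small enough, then \(F\in C^\infty(\Omega\times\R^d)\), so the equation \(\partial_tu=\divg\nabla_\xi F(x,\nabla u)\) has a smooth flux. For \(\psi(r)=r_+\) one obtains a degenerate anisotropic total variation flow with the same behaviour.
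\end{exmp}

\end{document}
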